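# Isobaric flows and ray congruences

Claude

*Autonomous unpublished manuscript*

*We find the general local solution of the incompressible Euler equations with constant pressure, in every dimension. We deduce that each real-analytic solution on a flat torus is an iterated shear flow, and that each smooth one is locally of this form on a dense open set.*

## Introduction

An *isobaric* (or *pressureless*) *flow* is a motion of an ideal incompressible fluid in which the pressure is constant. Its velocity $v(t,x)$, $x\in\mathbb R^n$, therefore satisfies
$$\partial_tv+(v\cdot\nabla)v=0,\qquad \operatorname{div}v=0 .\tag{0.1}$$
This system is overdetermined: an initial velocity $u$ is admissible precisely when its Jacobian matrix is nilpotent at every point. The obvious admissible fields are the *iterated shears*, that is, those which in some basis take the form
$$u=\bigl(u_1(x_2,\dots,x_n),\ u_2(x_3,\dots,x_n),\ \dots,\ u_{n-1}(x_n),\ \text{const.}\bigr).\tag{0.2}$$

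We consider two problems: to find all local solutions of (0.1), and to decide whether a torus carries any solutions besides (0.2). The first was solved for $n=3$ by Ovsyannikov (1994, 2003). As far as we know, both have remained open in general dimension.

In Sections 1–4 we regard the particle paths as a *congruence of rays* in space-time and examine it at infinity. Near each point of a dense open set, the congruence turns out to be cut out by explicit *incidence relations* containing $n$ arbitrary functions (Theorem 4.1). This holds for every Jordan type, and extends to vector fields whose Jacobian has constant eigenvalues.

In Section 5 we show that, although these functions are arbitrary, the velocity and all its derivatives are *algebraic* along certain curves. In Section 6 we combine this with Poincaré recurrence to classify isobaric flows on tori (Theorems 6.2 and 6.3). Section 7 gives explicit formulae, and examples which show that the hypotheses of the classification are needed.

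Earlier work is discussed in the 'Notes and comments' which close the paper.

## 1. Ray congruences and nilpotent Jacobians

Let $u:U\to\mathbb R^n$ be a smooth map on a connected open subset of $\mathbb R^n$, and write $A=\mathrm du$. The *rays* $t\mapsto(t,x+tu(x))$ foliate a neighbourhood of $\{0\}\times U$ in space-time. There, the first equation of (0.1), with initial value $u$, has the solution
$$v\bigl(t,x+tu(x)\bigr)=u(x).\tag{1.1}$$
The following is well known.

**Proposition 1.1.** *The divergence of $v$ depends only on $t$ if and only if the eigenvalues of $A$ are constant. It vanishes if and only if $A$ is nilpotent.*

*Proof.* Differentiation of (1.1) gives $\mathrm dv=A(I+tA)^{-1}$ at $(t,x+tu(x))$. Hence, at that point,
$$\operatorname{div}v=\frac{\partial}{\partial t}\log\det\bigl(I+tA(x)\bigr).\qquad\square$$

Motions of the first kind are called *barochronous*; in gas dynamics they are those whose pressure and density depend only on time.

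**Lemma 1.2.** *Suppose that $A$ is nilpotent. Then, for each $e\in\mathbb R^n$ and $j\ge0$, the vector field $A^je$ is divergence-free.*

*Proof.* The local diffeomorphism $x\mapsto x+tu(x)$ preserves volume. It pulls back the constant field $e$ to $(I+tA)^{-1}e=\sum_j(-t)^jA^je$, which is therefore divergence-free for every $t$. $\square$

Suppose that $A$ has constant eigenvalues. Call $x_0$ a *regular point* of $u$ if the Jordan form of $A$ is constant near $x_0$. The Jordan form is determined by the ranks of the matrices $(A-\lambda I)^j$, and these ranks are lower semicontinuous. Thus *the regular points form a dense open set*.

## 2. Jordan types and the hyperplane at infinity

In Sections 2–4 the word 'smooth' may be read throughout as $C^\infty$ or as real analytic, with $\mathbb K=\mathbb R$, or as holomorphic, with $\mathbb K=\mathbb C$.

Near the hyperplane at infinity of space-time we use the projective coordinates $\varepsilon=1/t$, $y=x/t$. The ray with initial position $x$ and velocity $p$ then becomes the line $\varepsilon\mapsto p+\varepsilon x$. Accordingly, for any smooth map $u$ we set
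$$y(\varepsilon,x)=u(x)+\varepsilon x,\qquad\text{so that}\qquad \mathrm d_xy=A+\varepsilon I .$$

By a *type* we mean a sequence $m=(m_1,\dots,m_n)$ of integers with $m_1\ge\dots\ge m_n\ge0$. We write
$$|m|=\sum_i m_i,\qquad D=\operatorname{diag}(\varepsilon^{m_1},\dots,\varepsilon^{m_n}).$$
A matrix $A$ *has type $m$* if the non-zero $m_i$ are the sizes of its Jordan blocks with eigenvalue $0$. Equivalently, $A+\varepsilon I$ has Smith normal form $D$ over $\mathbb K[[\varepsilon]]$, up to the order of the entries. Such a matrix is nilpotent if and only if $|m|=n$.

**Lemma 2.1.** *The matrix $A(x)$ has type $m$ for all $x$ near $x_0$ if and only if there are smooth invertible matrices $X(\varepsilon,x)$, $P(\varepsilon,x)$, defined near $(0,x_0)$, with*
$$(A+\varepsilon I)X=PD.\tag{2.1}$$
*In that case, after a permutation of the coordinates, we can take $P$ to be upper unitriangular.*

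*Proof.* If (2.1) holds, we take Taylor series in $\varepsilon$ and use the uniqueness of the Smith form.

Conversely, suppose that the type is constant. Then each $\ker A^k$ is a smooth subbundle, and so is $\operatorname{im}A^n$. Choose a Jordan basis of $\ker A^n$ at $x_0$. For each of its chains $e,Ae,\dots,A^{k-1}e$, extend $e$ to a section of $\ker A^k$. The resulting chains, together with a frame of $\operatorname{im}A^n$, form a frame near $x_0$.

In this frame, $A+\varepsilon I$ is the direct sum of an invertible block and blocks $J_k+\varepsilon I$, where $J_k$ is a nilpotent Jordan block. Each of the latter is equivalent over $\mathbb K[\varepsilon]$ to $\operatorname{diag}(\varepsilon^k,1,\dots,1)$. This gives (2.1).

A permutation of the coordinates permutes the rows of $P$. Choose it so that all the lower right-hand principal minors of $P(0,x_0)$ are non-zero. Then $P=P_1P_2$ near $(0,x_0)$, with $P_1$ upper unitriangular and $P_2$ lower triangular. Since the $m_i$ are non-increasing, $D^{-1}P_2D$ is smooth and invertible. Now replace $P$ by $P_1$, and $X$ by $X(D^{-1}P_2D)^{-1}$. $\square$

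We call the order of the coordinates *adapted* if $P$ can be taken to be upper unitriangular.

## 3. Incidence relations

**Definition 3.1.** *Data of type $m$* consist of $|m|$ smooth functions
$$f_{ij}(w)\qquad(1\le i\le n,\ \ 0\le j<m_i)$$
on an open subset $\Omega_1\times\dots\times\Omega_n$ of $\mathbb K^n$, such that $f_{ij}$ depends only on those variables $w_l$ for which $m_l\le j$.

Note that these variables all have $l>i$. Given such data, define a map $F(\varepsilon,w)$ with values in $\mathbb K^n$ by
$$F_i(\varepsilon,w)=\sum_{j<m_i}\varepsilon^jf_{ij}(w)+\varepsilon^{m_i}w_i .$$
The variable $w_l$ occurs only in terms divisible by $\varepsilon^{m_l}$. Hence
$$\mathrm d_wF=TD,\quad\text{with $T(\varepsilon,w)$ smooth and upper unitriangular.}\tag{3.1}$$

We say that the ray $(x,p)$ is *incident* to the data if $p+\varepsilon x=F(\varepsilon,w(\varepsilon))$ for some smooth curve $w$ defined near $\varepsilon=0$.

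To express this by equations, define functions $E_{ij}(x,p)$ and $W_i(\varepsilon,x,p)$, successively for $i=n,\dots,1$, as the coefficients and the remainder in Taylor's formula
$$p_i+\varepsilon x_i-\sum_{j<m_i}\varepsilon^jf_{ij}(W)=\sum_{j<m_i}\varepsilon^jE_{ij}+\varepsilon^{m_i}W_i .\tag{3.2}$$
The left-hand side involves only $W_{i+1},\dots,W_n$, so this makes sense. We work on the open set of $(x,p)$ where $W_l(0,x,p)\in\Omega_l$ for all $l$, and with $\varepsilon$ small; all the functions are then smooth.

If $E=(E_{ij})$ vanishes at $(x,p)$, then (3.2) reads $p+\varepsilon x=F(\varepsilon,W)$. Conversely, for an incident ray, descending induction on $i$ gives $E=0$ and $W=w$. Thus the incident rays are the solutions of the $|m|$ *incidence relations*
$$E(x,p)=0 .$$

**Proposition 3.2.** *Suppose that $\mathrm du$ has type $m$ near $x_0$, and that the order of the coordinates is adapted. Then there are data of type $m$ such that $E(x,u(x))=0$ near $x_0$. Their germs at $W(0,x_0,u(x_0))$ are unique.*

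*Proof.* Regard the columns $X_1,\dots,X_n$ of the matrix $X$ in (2.1) as vector fields in $x$ which depend on the parameter $\varepsilon$. Then (2.1) says that
$$X_l(y_i)=\varepsilon^{m_l}P_{il}.$$
By descending induction on $i$, we construct the $f_{ij}$, together with smooth functions $w_i(\varepsilon,x)$, such that
$$y_i=F_i(\varepsilon,w),\qquad X_i(w_i)=1,\qquad X_l(w_i)=0\quad(l<i).\tag{3.3}$$

Suppose that $w_{i+1},\dots,w_n$ have been found. Starting from $z_0=y_i$, we shall define smooth functions $z_j$, for $0\le j\le m_i$, with
$$X_l(z_j)=\varepsilon^{m_l-j}P_{il}\qquad\text{whenever } m_l\ge j .\tag{3.4}$$
This holds for $j=0$. Given $z_j$ with $j<m_i$, let $k$ be the number of indices $l$ with $m_l>j$; thus $k\ge i$.

By (3.3), the functions $w_{k+1},\dots,w_n$ are annihilated by $X_1,\dots,X_k$, and the matrix $\bigl(X_l(w_{l'})\bigr)_{l,l'>k}$ is unitriangular. So, at $\varepsilon=0$, they define a submersion whose fibres have tangent spaces spanned by $X_1,\dots,X_k$. By (3.4), the function $z_j(0,\cdot)$ is locally constant on those fibres. Hence, near $x_0$,
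$$z_j(0,x)=f_{ij}\bigl(w_{k+1}(0,x),\dots,w_n(0,x)\bigr)$$
for a unique smooth germ $f_{ij}$, which is a constant if $k=n$.

The function
$$z_{j+1}=\bigl(z_j-f_{ij}(w)\bigr)/\varepsilon$$
is therefore smooth. It satisfies (3.4), because $X_1,\dots,X_k$ annihilate $f_{ij}(w)$ for all $\varepsilon$.

Finally, set $w_i=z_{m_i}$. Then $y_i=F_i(\varepsilon,w)$ by construction. The rest of (3.3) follows from (3.4), since $P$ is upper unitriangular. This completes the induction, and shows that all the rays $(x,u(x))$ are incident.

For uniqueness, note that the equation $y_i=F_i(\varepsilon,w)$ forces each of the above steps. $\square$

## 4. The general solution

Let $\lambda_1,\dots,\lambda_r\in\mathbb K$ be distinct, and let $m^1,\dots,m^r$ be non-zero types with $\sum_a|m^a|=n$. For each $a$, choose a permutation matrix $S_a$ and data of type $m^a$, with incidence functions $E^a$. These give a system of $n$ equations
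$$\mathcal E(x,p)\equiv\Bigl(E^a\bigl(S_ax,\ S_a(p-\lambda_ax)\bigr)\Bigr)_{a=1,\dots,r}=0 .\tag{4.1}$$
The isobaric case is $r=1$, $\lambda_1=0$.

**Theorem 4.1.** (i) *Let $p=u(x)$ be any smooth solution of (4.1). Then $\mathrm du$ has the constant eigenvalues $\lambda_1,\dots,\lambda_r$, and $\mathrm du-\lambda_aI$ has type $m^a$ at every point.*

(ii) *Conversely, let $u$ be a smooth map whose Jacobian has constant eigenvalues, all in $\mathbb K$. Then, near any regular point, $u$ solves a system (4.1) for which $\partial\mathcal E/\partial p$ is invertible. In particular, $u$ is recovered from the data by the implicit function theorem.*

*Proof.* (i) For each $a$, the incidence relations give a smooth map $w^a(\varepsilon,x)$ with
$$S_a\bigl(u(x)+(\varepsilon-\lambda_a)x\bigr)=F^a\bigl(\varepsilon,w^a(\varepsilon,x)\bigr).$$
On differentiating and using (3.1), we obtain
$$S_a\bigl(A+(\varepsilon-\lambda_a)I\bigr)=T^aD^a\,\mathrm d_xw^a .\tag{4.2}$$
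Thus the polynomial $\det(A+zI)$ vanishes to order at least $|m^a|$ at $z=-\lambda_a$. As it is monic of degree $n$, it equals $\prod_a(z+\lambda_a)^{|m^a|}$.

The orders of vanishing are therefore exact, so that $\mathrm d_xw^a$ is invertible at $\varepsilon=0$. The statement about types now follows from (4.2) and Lemma 2.1.

(ii) Lemma 2.1 and Proposition 3.2, applied to each of the maps $u(x)-\lambda_ax$, provide the permutations and the data.

Suppose that $(\partial\mathcal E/\partial p)\eta=0$ at $(x_0,u(x_0))$. Differentiate (3.2) with respect to $p$ in the corresponding direction. The terms in $E_{ij}$ drop out, and we find that $S_a\eta=T^aD^a\zeta^a(\varepsilon)$ with $\zeta^a$ smooth. By (4.2),
$$\bigl(A+(\varepsilon-\lambda_a)I\bigr)^{-1}\eta=(\mathrm d_xw^a)^{-1}\zeta^a ,$$
and this is bounded as $\varepsilon\to0$. So the rational function $(A+zI)^{-1}\eta$ of $z$ has no poles. Since it vanishes at infinity, $\eta=0$. $\square$

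By (1.1), we can restate the nilpotent case as follows.

**Corollary 4.2.** *Near a regular point of its initial velocity, and after a permutation of the coordinates, every isobaric flow is given implicitly by*
$$E(x-tv,\,v)=0$$
*for data of some type $m$ with $|m|=n$. Conversely, every smooth solution $v$ of such a system is an isobaric flow near $t=0$.* $\square$

**Remark 4.3.** (i) The $n$ functions in the data satisfy no compatibility conditions. Indeed, every type occurs for a linear map $u$, and, since $\partial\mathcal E/\partial p$ is invertible, any sufficiently small perturbation of the data gives another solution. If $k_j$ denotes the number of Jordan blocks of size greater than $j$, then an isobaric flow depends on $k_j$ functions of $n-k_j$ variables for each $j=0,\dots,m_1-1$.

(ii) Real-analytic maps with non-real eigenvalues are covered by extending them holomorphically and taking conjugate data for conjugate eigenvalues. We make no assertion about maps with non-real eigenvalues which are only $C^\infty$.

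## 5. Algebraic curves in the fibres

From now on, 'smooth' means $C^\infty$ and $\mathbb K=\mathbb R$.

Recall that a *Nash function* is a real-analytic function $g$ which locally satisfies an equation $Q(x,g(x))=0$, with $Q$ a non-zero polynomial. On a connected domain, any such equation holds everywhere, by analytic continuation. Nash functions are closed under sums, products, differentiation and composition, and satisfy the implicit function theorem (Bochnak, Coste and Roy 1998, Section 2.9 and Chapter 8).

**Lemma 5.1.** *Let $g$ be a Nash function on an interval $(a,b)$.*

(i) *If $b<\infty$ and $g(s)=O\bigl((b-s)^N\bigr)$ as $s\to b$, for every $N$, then $g\equiv0$.*

(ii) *If $b=\infty$ and $g$ is bounded, then $g(s)$ has a limit as $s\to\infty$.*

*Proof.* If $g\not\equiv0$, we may divide its equation by a power of $g$ to obtain
$$q_0(s)+q_1(s)g+\dots+q_d(s)g^d=0,$$
where the $q_k$ are polynomials and $q_0\not\equiv0$. In case (i), $q_0$ would vanish to infinite order at $b$, which is impossible.

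The same equation shows that a non-zero Nash function has only finitely many zeros. On applying this to $g'$ we see that $g$ is eventually monotone, which gives (ii). $\square$

**Proposition 5.2.** *Let $u:U\to\mathbb R^n$ be smooth, with $A^\nu=0$ on $U$ for some $\nu\ge1$. Let $e\in\mathbb R^n$, and let $\gamma(s)$ be an integral curve of the vector field $V=A^{\nu-1}e$ which passes through a regular point. Then*

(i) *every point of $\gamma$ is regular;*

(ii) *$\gamma$, and $(\partial^\alpha u)\circ\gamma$ for every multi-index $\alpha$, are Nash functions of $s$.*

*Proof.* We deform $V$ by setting
$$V^\varepsilon=\sum_{j=0}^{\nu-1}(-\varepsilon)^{\nu-1-j}A^je .$$
Then $V^0=V$, and
$$(A+\varepsilon I)V^\varepsilon=-(-\varepsilon)^\nu e .\tag{5.1}$$
Hence the local flow $\varphi^\varepsilon_s$ of $V^\varepsilon$ satisfies
$$y\bigl(\varepsilon,\varphi^\varepsilon_s(x)\bigr)=y(\varepsilon,x)-s(-\varepsilon)^\nu e .\tag{5.2}$$

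(i) Suppose that $x_0=\gamma(0)$ is regular, of type $m$, and fix $s$. The map $(\varepsilon,x)\mapsto(\varepsilon,\varphi_s^\varepsilon(x))$ is a diffeomorphism from a neighbourhood of $(0,x_0)$ to a neighbourhood of $(0,\gamma(s))$. By differentiating (5.2) and using (2.1), we get
$$\bigl((A+\varepsilon I)\circ\varphi^\varepsilon_s\bigr)\,\bigl(\mathrm d\varphi_s^\varepsilon\,X\bigr)=PD .$$
So Lemma 2.1 shows that $A$ has type $m$ near $\gamma(s)$.

(ii) By (i), it suffices to argue near $s=0$. If $m_1<\nu$, then $V$ vanishes near $x_0$ and there is nothing to prove. So suppose that $m_1=\nu$.

Order the coordinates and take data $f_{ij}$ for $u$ as in Theorem 4.1, and write $w(\varepsilon,x)=W(\varepsilon,x,u(x))$. Let $w'$ denote the collection of those $w_l$ with $m_l<\nu$. By Definition 3.1, all the $f_{ij}$ are functions of $w'$ alone. From (4.2) and (5.1),
$$\mathrm d_xw\,(V^\varepsilon)=-(-\varepsilon)^\nu D^{-1}T^{-1}e .$$
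On letting $\varepsilon\to0$, we see that $V$ annihilates $w'(0,\cdot)$. Thus $w'(0,\gamma(s))$ has a constant value $c$.

Fix $N\ge1$. Let $\hat f_{ij}$ be the Taylor polynomial of $f_{ij}$ at $c$ of degree $N+n$. These are data of type $m$, and the corresponding functions $\hat E$, $\hat W$ are polynomials. Write $q_s=(\gamma(s),u(\gamma(s)))$. We claim that
$$\hat E\text{ and }E\text{ have the same $N$-jet at }q_s,\text{ for all small }s.\tag{5.3}$$

Indeed, suppose inductively that $\hat W_l$ and $W_l$, for all $l>i$, have the same jet of order $N_i=N+n-\sum_{l>i}m_l$ at $(0,q_s)$. At this point the $f_{ij}$ are evaluated at $c$. So the left-hand sides of (3.2) for the two sets of data have the same $N_i$-jet. Passing to the coefficients and the remainder loses at most $m_i$ orders. Since $|m|=n$, this proves (5.3).

By (5.3) and Theorem 4.1(ii), the equation $\hat E=0$ defines a Nash map $p=\hat u(x)$ near $q_0$. By Theorem 4.1(i), its Jacobian $\hat A$ has type $m$, so that $\hat A^\nu=0$. Further, (5.3) and the uniqueness of implicit functions show that *$\hat u$ and $u$ have the same $N$-jet at $\gamma(s)$, for all small $s$*. In particular, $\gamma$ is an integral curve of $\hat A^{\nu-1}e$.

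Now apply (5.2) to $\hat u$. The real-analytic map $g(\varepsilon,s)=\hat\varphi_s^\varepsilon(x_0)$ satisfies
$$\hat u(g)+\varepsilon g=\hat u(x_0)+\varepsilon x_0-s(-\varepsilon)^\nu e .$$
For $\varepsilon\ne0$ the matrix $\hat A+\varepsilon I$ is invertible, so $g$ is Nash there. By analytic continuation, it is Nash on a neighbourhood of $(0,0)$.

Hence $\gamma=g(0,\cdot)$ is Nash, and so is $(\partial^\alpha u)\circ\gamma=(\partial^\alpha\hat u)\circ\gamma$ for $|\alpha|\le N$. As $N$ is arbitrary, the proof is complete. $\square$

Since $AV=0$, the curves $\gamma$ lie in the fibres of $u$. They need not be straight; see Example 7.3.

## 6. Flows on a torus

We first introduce a flag which detects iterated shears. Let $u:\mathbb R^n\to\mathbb R^n$ be smooth. Let $\mathcal A_x$ be the linear span of all the matrices $\partial^\alpha A(x)$, $|\alpha|\ge0$, and define
$$K_0(x)=0,\qquad K_{j+1}(x)=\{\xi\in\mathbb R^n:\ \mathcal A_x\,\xi\subset K_j(x)\}.$$
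Thus $K_j(x)$ is the common kernel at $x$ of all the products $\partial^{\alpha_1}A\cdots\partial^{\alpha_j}A$.

These subspaces increase with $j$, and are constant once two consecutive ones agree. Hence $K_{n+1}=K_n$, that is,
$$\xi\in K_n(x)\iff\mathcal A_x\,\xi\subset K_n(x).\tag{6.1}$$

**Lemma 6.1.** *The function $\dim K_j(x)$ is upper semicontinuous. On a connected open set where it is constant, the subspace $K_j(x)$ is itself constant.*

*Proof.* At any given point, $K_j$ is the common kernel of finitely many of the products. This gives the first statement, and shows that $K_j$ is a smooth subbundle wherever its dimension is constant.

Let $\xi$ be a local section of that subbundle, and let $\Pi$ be any $j$-fold product. Since $\partial_i\Pi$ is a sum of such products, we have
$$\Pi\,\partial_i\xi=\partial_i(\Pi\xi)-(\partial_i\Pi)\xi=0 .$$
So the subbundle is parallel, and hence constant. $\square$

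Let $\Lambda$ be a lattice in $\mathbb R^n$.

**Theorem 6.2.** *Let $u:\mathbb R^n\to\mathbb R^n$ be a smooth $\Lambda$-periodic map whose Jacobian $A$ is nilpotent at every point. Then*
$$\partial^{\alpha_1}A\ \partial^{\alpha_2}A\cdots\partial^{\alpha_n}A\equiv0$$
*for all multi-indices $\alpha_1,\dots,\alpha_n$.*

*Proof.* We must show that $K_n(x)=\mathbb R^n$ for all $x$. The set on which $\dim K_n$ takes its least value is open; let $B$ be one of its components. By Lemma 6.1, $K_n$ is a constant subspace $L$ on $B$. Suppose that $L\ne\mathbb R^n$, and let $\pi:\mathbb R^n\to\mathbb R^n/L$ be the projection.

By (6.1), we have $AL\subset L$ on $B$. So, on each ball in $B$, we can write $\pi\circ u=\bar u\circ\pi$, where $\bar u$ is smooth and its Jacobian $\bar A$ satisfies $\pi A=\bar A\pi$.

Let $\nu\ge1$ be the least integer with $\pi A^\nu=0$ on $B$; then $\bar A^\nu=0$. Choose $e$ such that the vector field $V=A^{\nu-1}e$ has $\pi V\not\equiv0$ on $B$.

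By Lemma 1.2, $V$ generates a volume-preserving flow on $\mathbb R^n/\Lambda$. By Poincaré's theorem, almost every point is recurrent for this flow. We can therefore choose an integral curve $\gamma:\mathbb R\to\mathbb R^n$ of $V$, with $x_0=\gamma(0)\in B$, such that

* $\pi V(x_0)\neq0$;
* $\pi x_0$ is a regular point of $\bar u$;
* $\gamma(s_k)\to x_0$ modulo $\Lambda$, for some sequence $s_k\to+\infty$.

Let $[0,b)$ be the largest such interval on which $\gamma$ stays in $B$. There, $\pi\circ\gamma$ is locally an integral curve of $\bar A^{\nu-1}\pi e$. We apply Proposition 5.2 in successive overlapping balls along $\gamma$; part (i) carries regularity from each ball to the next. We conclude that all the functions
$$g_\alpha(s)=\pi\,\partial^\alpha A(\gamma(s))$$
are Nash on $[0,b)$.

*Case 1: $b<\infty$.* The point $x_1=\gamma(b)$ lies on the boundary of $B$, so that $\dim K_n(x_1)>\dim L$. Let $j$ be the least index with $K_j(x_1)\not\subset L$, and choose $\xi\in K_j(x_1)\setminus L$. Then
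$$\mathcal A_{x_1}\xi\subset K_{j-1}(x_1)\subset L .$$
This says that the function $\pi A\xi$ vanishes to infinite order at $x_1$. Hence each $g_\alpha\xi$ vanishes to infinite order at $b$, and so, by Lemma 5.1(i), vanishes on $[0,b)$.

At $s=0$ this gives $\mathcal A_{x_0}\xi\subset L$. By (6.1), $\xi\in L$, a contradiction.

*Case 2: $b=\infty$.* Each $g_\alpha$ is bounded, since $A$ is periodic. By Lemma 5.1(ii) it has a limit $g_\alpha(\infty)$. For any $s\ge0$ we have $\gamma(s+s_k)\to\gamma(s)$ modulo $\Lambda$, and therefore
$$g_\alpha(s)=\lim_kg_\alpha(s+s_k)=g_\alpha(\infty).$$
Thus $g_\alpha$ is constant.

Put $\xi=V(x_0)$, and let $e_i$ be the $i$th coordinate vector. By the symmetry of partial derivatives,
$$\pi\,(\partial_i\partial^\alpha A)(x_0)\,\xi=g_\alpha'(0)\,e_i=0\qquad\text{for all } i,\ \alpha .$$
Also $\pi A(x_0)\xi=\pi A(x_0)^\nu e=0$. Hence $\mathcal A_{x_0}\xi\subset L$, and (6.1) gives $\xi\in L$. This contradicts $\pi V(x_0)\ne0$. $\square$

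We can now give the classification.

**Theorem 6.3.** *Let $u$ be the initial velocity of a smooth isobaric flow on the torus $\mathbb R^n/\Lambda$.*

(i) *Each point of a dense open set has a neighbourhood on which $u$ is an iterated shear with respect to some orthonormal basis.*

(ii) *If $u$ is real analytic, then it is an iterated shear on the whole torus, with respect to some basis of the lattice $\Lambda$.*

*Conversely, every smooth periodic field with property* (i) *is the initial velocity of an isobaric flow.*

*Proof.* (i) By Lemma 6.1, all the $K_j$ are locally constant on a dense open set. We have $AK_j\subset K_{j-1}$ and, by Theorem 6.2, $K_n=\mathbb R^n$. In an orthonormal basis adapted to this flag, $A$ is strictly upper triangular. On a ball, this is the same as (0.2).

(ii) We use induction on $n$, the case $n=1$ being trivial. Since $K_n(0)=\mathbb R^n$, there is a non-zero $\xi\in K_1(0)$. Then $A\xi$ vanishes to infinite order at $0$, and so vanishes identically.

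Thus $u$ is invariant under translation by $\mathbb R\xi+\Lambda$, and hence by the closure of that group. The identity component of the closure is a non-zero subspace spanned by lattice vectors. So $u$ is invariant under $\mathbb Re_1$ for some primitive vector $e_1\in\Lambda$.

It follows that $u$ induces a real-analytic vector field on $\mathbb R^n/\mathbb Re_1$. This has nilpotent Jacobian, and is periodic for the lattice $\Lambda/\mathbb Ze_1$. By induction, it is an iterated shear in some basis of that lattice. Lift this basis to $e_2,\dots,e_n\in\Lambda$. Then $u$ has the form (0.2) in the basis $e_1,\dots,e_n$.

For the converse, property (i) gives $A^n=0$ on a dense set, hence everywhere, and Proposition 1.1 applies. $\square$

**Corollary 6.4.** *In coordinates given by a suitable basis of $\Lambda$, every real-analytic isobaric flow on $\mathbb R^n/\Lambda$ is obtained from the recursion*
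$$v_n=\text{const.},\qquad v_i=u_i(x_{i+1}-tv_{i+1},\,\dots,\,x_n-tv_n)\quad(i=n-1,\dots,1),$$
*where the $u_i$ are arbitrary periodic real-analytic functions.* $\square$

## 7. Examples

We begin with the type of greatest rank.

**Example 7.1.** Let $m=(n,0,\dots,0)$, so that there is a single Jordan block. Write $x=(x_1,x')$, and similarly for $y$ and $p$. The data are $n$ functions $f_0,\dots,f_{n-1}$ of $n-1$ variables. Set $f(\varepsilon,y')=\sum_j\varepsilon^jf_j(y')$. The incidence relations read
$$p_1+\varepsilon x_1=f(\varepsilon,\,p'+\varepsilon x')+O(\varepsilon^n).$$
Thus *the rays are the lines which meet the hypersurface $y_1=f(\varepsilon,y')$ at infinity with multiplicity at least $n$.*

For $n=3$, with all the $f_j$ evaluated at $u'$, the relations are
$$u_1=f_0,\qquad x_1=\mathrm df_0(x')+f_1,\qquad \tfrac12\,\mathrm d^2f_0(x',x')+\mathrm df_1(x')+f_2=0 ,\tag{7.1}$$
and the fibres of $u$ are pieces of plane conics.

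For general $n$, the fibres are curves cut out by equations in $x$ of degrees at most $1,2,\dots,n-1$. In particular, suppose that a polynomial map of $\mathbb C^n$ has nilpotent Jacobian of generic rank $n-1$. Then each component of its general non-empty fibre lies in a hyperplane and, by Bézout's inequality, has degree at most $(n-1)!$, whatever the degree of the map.

**Example 7.2.** Let $n=4$ and $m=(3,1,0,0)$. Write $z=(u_3,u_4)$ and $\xi=(x_3,x_4)$. The data are two functions $a(z)$, $g(z)$ of two variables, and two functions $b(\sigma,z)$, $c(\sigma,z)$ of three. With $\sigma=x_2-\mathrm dg(\xi)$, formula (3.2) gives the relations
$$u_2=g,\qquad u_1=a,\qquad x_1=\mathrm da(\xi)+b,$$
$$\tfrac12\,\mathrm d^2a(\xi,\xi)-\tfrac12\,b_\sigma\,\mathrm d^2g(\xi,\xi)+\mathrm d_zb(\xi)+c=0 .$$

The next two examples show that the hypotheses in Section 6 are needed.

**Example 7.3.** In (7.1), take $f=-y_2^2+\varepsilon y_3-\varepsilon^2y_2$. With $q=x_3-x_2^2$, the solution is
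$$u=(-q^2,\ q,\ x_1+2x_2q),$$
and its fibres are parabolas. No non-trivial linear combination of the components of $u$ is constant on an open set, so $u$ is nowhere an iterated shear. Thus periodicity cannot be omitted from Theorem 6.3, even for polynomial maps.

**Example 7.4.** Set $\delta_k=10^{-k}$ for $k\ge1$. Let $h$ be a smooth $\mathbb Z^2$-periodic function which, modulo $\mathbb Z^2$, is non-zero exactly on the open discs with centres $(\delta_k,2\delta_k)$ and radii $\delta_k/4$. Define
$$u=\bigl(h(x_2,x_3),\ h(x_3,x_1),\ h(x_1,x_2)\bigr).$$
The three components are non-zero on disjoint families of tubes, so that $A^2=0$ everywhere. Every neighbourhood of the origin meets tubes of all three families. Hence no non-trivial linear combination of the components is constant near the origin.

So the dense open set in Theorem 6.3(i) need not be the whole torus, and part (ii) fails for smooth flows.

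## 8. Notes and comments

*Section 1*

For the nilpotency criterion in all dimensions, and the global existence of the resulting flows, see Drivas and Elgindi (2023, Section 6). Isobaric flows are the *asymptotic geodesics* of the group of volume-preserving diffeomorphisms; see Khesin and Misiołek (2005). Thus Theorem 6.3(ii) determines all the real-analytic asymptotic geodesics through the identity for a flat torus.

*Section 3*

The step $z\mapsto(z-f)/\varepsilon$ in Proposition 3.2 is a smooth version of Néron's *dilatation*; see Bosch, Lütkebohmert and Raynaud (1990, Section 3.2). The map $F$ is a composition of such dilatations, with centres over the hyperplane at infinity.

*Section 4*

1. Isobaric flows in three dimensions were integrated by Ovsyannikov (1994); formulae (7.1) should be compared with that work. Barochronous motions were studied by Chupakhin (1997). Ovsyannikov (2003) constructed the general solution of the constant-eigenvalue system in $\mathbb R^3$. Theorem 4.1 removes the restriction on the dimension.

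2. A well-known instance of solving a differential condition on a ray congruence by incidence with free data is Kerr's theorem on shear-free congruences; see Penrose and Rindler (1986, Section 7.4). Here it is the expansion of the congruence, rather than its shear, which is prescribed.

*Section 5*

Proposition 5.2(i) is analogous to the constancy of rank along the rulings of a flat hypersurface (Hartman and Nirenberg 1959).

*Section 6*

Three-dimensional iterated shears were used by DiPerna and Majda (1987), and by Bardos and Titi (2010), to exhibit oscillation and loss of regularity. Drivas and Elgindi (2023) use pressureless flows to study singularity formation in infinitely many dimensions. In the plane, Tione (2026) proves that steady pressureless flows are shear flows assuming only local $L^3$ integrability. Our method treats unsteady flows in all dimensions, but needs smoothness.

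*Section 7*

1. Example 7.3 is, up to the order of the coordinates, van den Essen's counterexample to the *dependence problem*, which asks whether a polynomial map with nilpotent Jacobian has a constant linear combination of its components; see van den Essen (2000, Chapter 7). Theorem 6.3(ii) gives a positive answer to the same question for periodic real-analytic maps. For polynomial maps with nilpotent Jacobian in three variables, see Wang and Yan (2026).

2. Steady flows supported in disjoint straight tubes, as in Example 7.4, are the *Mikado flows* of Daneri and Székelyhidi (2017).
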